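\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sQ}{\Q_{\ge0}(+,\cdot)}
\newcommand{\sZ}{\Z(\min,+)}
\newcommand{\val}{\operatorname{val}}

\title{Boundedness and zero isolation for polynomially ambiguous
weighted automata over nonnegative rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the values of a weighted automaton over the nonnegative
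rationals stay away from infinity (boundedness) and from zero (zero isolation).
Czerwi\'nski, Lefaucheux, Mazowiecki, Purser and Whiteland decided boundedness
for copyless linear cost-register automata, and conjectured that their criterion
extends to all polynomially ambiguous automata. We prove this conjecture and
compute the exact degree of growth in polynomial time.

The same authors decided zero isolation for three independent registers,
assuming Schanuel's conjecture. We show that the problem is undecidable for six
independent registers, and hence for linearly ambiguous automata. The proof also
gives undecidability of universal coverability for six-dimensional orthant
vector addition systems, of boundedness for copyless linear cost-register
automata over the integer min-plus semiring, and of the big-O problem for
linearly ambiguous automata.
\end{abstract}

\section{Introduction}

A weighted automaton maps words to elements of a semiring. Over the semiring
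$\sQ$ of nonnegative rationals the model contains probabilistic automata, so
comparing its values with a given threshold is undecidable~\cite{Paz}. One can
ask instead whether \emph{some} threshold works. An upper threshold gives the
\emph{boundedness} problem, and a positive lower threshold gives the \emph{zero
isolation} problem. Both are still undecidable in general. Both are decidable
for finitely ambiguous automata, the second one subject to Schanuel's conjecture
(see~\cite{CLMPW}).

Czerwi\'nski, Lefaucheux, Mazowiecki, Purser and Whiteland~\cite{CLMPW} began
the study of the classes in between. For copyless linear cost-register automata
(CRA) they characterised unboundedness by two patterns, and they conjectured
that the characterisation holds for all polynomially ambiguous automata. For
zero isolation they considered Independent-CRA, which have no states and whose
registers do not interact. They reduced the problem to universal coverability in
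orthant vector addition systems (OVAS) and solved that problem in dimension
three. Higher dimensions, and polynomially ambiguous automata, were left open.

\paragraph{Our contributions and techniques}
We settle both problems for polynomially ambiguous automata. For boundedness we
prove the conjecture in a stronger form. The largest value on words of length at
most $n$ is either exponential or $\Theta(n^k)$, where the integer $k$ is the
length of a longest chain of patterns. As in~\cite{CLMPW}, the main tool is
Simon's factorisation forest theorem. We first rescale the weights to be at most
$1$, after which a three-valued abstraction of the kind used for distance
automata~\cite{Simon94} suffices. We also show that boundedness is undecidable
for copyless CRA with nonlinear updates.

Our main result is that zero isolation is undecidable for Independent-CRA with
six registers. The difficulty is that such an automaton cannot restrict the
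order of its input letters, and that the problem tolerates small relative
errors. We bound the value of a word from below by a nondecreasing sequence of
vectors, using weak linear programming duality. The letters are designed so that
these vectors follow the finite control of a queue machine. Control states are
placed on a parabola, so a letter read in the wrong state has no effect. One
free parameter of the sequence exposes any wrong claim about the content of the
queue.

The closest work after~\cite{CLMPW} is by Draghici, Pi\'orkowski and
Ryzhikov~\cite{DPR}. They decide boundedness over $\sZ$ for copyless linear CRA
with states and two registers, and for some restricted classes with more
registers. Our growth theorem extends the description of the degree of ambiguity
by Weber and Seidl~\cite{WS}; see~\cite{GLN} for weights in $\mathbb N$.
Idempotents of polynomially ambiguous automata are also analysed in~\cite{CMMR}.
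Encoding words by digit expansions is standard for probabilistic automata. The
use of strong contraction to impose prescribed dynamics on a convex problem is
similar in spirit to a theorem of Boldrin and Montrucchio~\cite{BM}.

\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$, and $v[i]$ for the $i$-th coordinate of a vector
$v$. Vectors are compared coordinatewise, and $\|v\|=\max_i|v[i]|$. We identify
$v\in\RR^d$ with the linear form $p\mapsto v(p)=\sum_i v[i]p[i]$. The semiring
$\sZ$ has domain $\Z\cup\{+\infty\}$.

\subsection{Weighted automata}
A weighted automaton $\Aa$ over $\sQ$ has a finite set $Q$ of states, vectors
$I,F\in\Q_{\ge0}^Q$, and a matrix $M_a\in\Q_{\ge0}^{Q\times Q}$ for each letter
$a$. For $w=a_1\cdots a_n$ put $M_w=M_{a_1}\cdots M_{a_n}$ and
$\Aa(w)=I^{\mathsf T}M_wF$. The nonzero entries of the $M_a$ are the
transitions. The weight of a path is the product of the weights of its
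transitions. A \emph{$q$-cycle} is a path from $q$ to $q$. A path from $p$ to
$q$ is accepting if $I[p]F[q]\neq0$. We assume that $Q\ne\emptyset$ and that
every state lies on an accepting path. The automaton is \emph{polynomially}
(\emph{linearly}) \emph{ambiguous} if the number of accepting paths over $w$ is
bounded by a polynomial (a linear function) of $|w|$.

\subsection{Cost-register automata and OVAS}
A CRA~\cite{Alur} is a deterministic finite automaton with registers that hold
semiring elements. Each transition updates the registers by expressions built
from registers, constants and the two semiring operations. Such an expression
also gives the output. The CRA is \emph{copyless} if each register occurs at
most once in the updates of any transition, and at most once in the output. It
is \emph{linear} if all expressions are affine.

An \emph{Independent-CRA} has one state, updates of the form
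$x\leftarrow(c\odot x)\oplus c'$, and a linear output. Its dimension is its
number of registers. In dimension $d$ it is equivalent to a linearly ambiguous
weighted automaton with $d+1$ states: one for each register and one for the
constants.

A $d$-dimensional OVAS over $\Z$ can be presented as a finite set of pairs
$(S,v)$ with $S\subseteq[1,d]$ and $v\in\Z^d$. Such a pair allows a step from
$x\in\RR^d$ to $x+v$ whenever $x[i]\ge0$ for all $i\in S$. This is the model
of~\cite{CLMPW}, with each vector listed together with the minimal orthants in
which it is available.

\subsection{Decision problems}
\emph{Boundedness} asks whether $\sup_w\Aa(w)<+\infty$. \emph{Zero isolation}
asks whether $\inf_w\Aa(w)>0$. The \emph{big-O problem} asks, for two automata,
whether there is a constant $C$ with $\Bb(w)\le C\Aa(w)$ for all $w$.
\emph{Universal coverability} asks whether an OVAS can reach $\RR_{\ge0}^d$ from
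every point of $\RR^d$.

\section{Detailed state of the art and our results}

It is shown in~\cite{CLMPW} that boundedness of copyless linear CRA over $\sQ$
is decidable in polynomial time. The two patterns used there are a cycle of
weight greater than $1$, and a special case of what we call a link.

\begin{definition}
A \emph{link} is a pair $(p,q)$ of distinct states such that some word labels a
$p$-cycle of weight $1$, a path from $p$ to $q$, and a $q$-cycle of weight $1$.
A \emph{chain} of length $k$ is a sequence of links $(p_1,q_1),\dots,(p_k,q_k)$
in which each $p_{i+1}$ is reachable from $q_i$.
\end{definition}

\begin{theorem}\label{thm:growth}
Let $\Aa$ be a polynomially ambiguous weighted automaton over $\sQ$. If some
cycle has weight greater than $1$, then $\max_{|w|\le n}\Aa(w)=2^{\Theta(n)}$.
Otherwise $\max_{|w|\le n}\Aa(w)=\Theta(n^k)$, where $k$ is the greatest length
of a chain. One can determine the case, and compute $k$, in polynomial time. In
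particular, $\Aa$ is bounded if and only if it has no cycle of weight greater
than $1$ and no link.
\end{theorem}

For copyless CRA with nonlinear updates, \cite{CLMPW} proves that zero isolation
is undecidable and leaves boundedness open.

\begin{theorem}\label{thm:copyless}
Boundedness is undecidable for copyless CRA over $\sQ$.
\end{theorem}

In dimension three, the next three problems are decidable by~\cite{CLMPW}, the
first one subject to Schanuel's conjecture.

\begin{theorem}\label{thm:main}
The following problems are undecidable in dimension six:
\begin{enumerate}
\item zero isolation for Independent-CRA over $\sQ$;
\item boundedness for Independent-CRA over $\sZ$;
\item universal coverability for OVAS over $\Z$.
\end{enumerate}
\end{theorem}

Boundedness over $\sZ$ was known to be undecidable for unrestricted weighted
automata~\cite{ACMP}. The second item answers the question, left open there, for
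copyless linear CRA. Zero is isolated for $\Aa$ exactly when the constant
function $1$ is big-O of $\Aa$. So the first item also answers a question of
Chistikov, Kiefer, Murawski and Purser~\cite{CKMP}.

\begin{corollary}
Zero isolation and the big-O problem are undecidable for linearly ambiguous
weighted automata over $\sQ$ with at most seven states.
\end{corollary}

\paragraph{Organisation}
Section~\ref{sec:bounded} proves Theorems~\ref{thm:growth}
and~\ref{thm:copyless}. Section~\ref{sec:guarded} reduces Theorem~\ref{thm:main}
to the construction of a finite set of linear forms, and Section~\ref{sec:six}
gives that construction.

\section{Boundedness over $\sQ$}\label{sec:bounded}

\subsection{Polynomially ambiguous automata}
Fix a polynomially ambiguous automaton $\Aa$. We use ambiguity only through the
following fact~\cite{WS}:
\begin{equation}\label{eq:unique}
\text{for each state $q$ and word $w$ there is at most one $q$-cycle over $w$.}
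\end{equation}
Indeed, two such cycles would give $2^n$ cycles over $w^n$. If the word $u$
witnesses a link $(p,q)$ and a word $v$ leads from $q$ to $p$, then there are
two $p$-cycles over $uuv$. So every link leaves a strongly connected component,
and chains have length less than $|Q|$.

For $t$ reachable from $s$, let $k(s,t)$ be the greatest length of a chain such
that $p_1$ is reachable from $s$ and $t$ is reachable from $q_k$. The empty
chain is allowed. Clearly $k(s,r)+k(r,t)\le k(s,t)$.

Suppose that no cycle has weight greater than $1$. Let $\pi(q)\ge1$ be the
greatest weight of a path ending in $q$; it is attained by a simple path.
Replace $M_a[p,q]$ by $\pi(p)M_a[p,q]/\pi(q)$, $I[q]$ by $I[q]/\pi(q)$, and
$F[q]$ by $\pi(q)F[q]$. This preserves the function and the weights of cycles,
and now all transitions have weight at most $1$. We call such an automaton
\emph{normalised}.

\begin{lemma}\label{lem:upper}
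If $\Aa$ is normalised, then there is a constant $C$ such that
$M_w[s,t]\le C|w|^{k(s,t)}$ for all nonempty words $w$ and all $t$ reachable
from $s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Iterating a cycle of weight greater than $1$ gives an exponential lower bound,
and an exponential upper bound always holds. In the other case normalise $\Aa$.
Lemma~\ref{lem:upper} gives the upper bound. If $u$ witnesses a link $(p,q)$,
then $M_{u^n}[p,q]\ge nM_u[p,q]$. So a chain of length $k$ gives words
$v_0u_1^nv_1\cdots u_k^nv_k$ of value $\Omega(n^k)$.

Dynamic programming computes the greatest weight of a path of length at most
$|Q|$ between any two states. The numbers involved are products of at most $|Q|$
input weights, so this takes polynomial time. It detects cycles of weight
greater than $1$ and yields $\pi$. In a normalised automaton, distinct states
$p,q$ form a link exactly when $(p,q,q)$ is reachable from $(p,p,q)$ in the
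product of three copies of $\Aa$, where the first and third copies use only
transitions of weight $1$. Computing $k$ is then a longest path problem in an
acyclic graph.
\end{proof}

For Lemma~\ref{lem:upper} we need the following result. A factorisation tree of
a word is an ordered tree whose leaves spell the word. Each node stands for the
factor spelled below it.

\begin{lemma}[Simon~\cite{Simon90}]\label{lem:simon}
For a morphism from $\Sigma^*$ to a finite monoid $S$, every nonempty word has a
factorisation tree of height at most $9|S|$ in which each inner node either has
two children, or has children that are all mapped to the same idempotent.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $b\in(0,1)$ bound all transition weights other than $1$. Put
$\overline M_w[p,q]=1$ if some path from $p$ to $q$ over $w$ has weight $1$,
$\overline M_w[p,q]=0$ if there is no path, and
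$\overline M_w[p,q]=\varepsilon$ otherwise. This is a morphism to the finite
monoid of matrices over $(\{0<\varepsilon<1\},\max,\min)$. By
Lemma~\ref{lem:simon} it suffices to prove the bound by induction on the height
of a factorisation tree, with a constant depending on the height.

For a leaf the constant is $1$. Let $C\ge1$ be a constant that works for the
children of a node. If there are two children, then $|Q|C^2$ works for the node.
So let $w=w_1\cdots w_m$, where all $\overline M_{w_i}$ equal an idempotent $E$.

Expand $(M_{w_1}\cdots M_{w_m})[s,t]$ as a sum over sequences of states. A
nonzero term is described by the states $s=s_0,s_1,\dots,s_j=t$ that it visits,
with $s_{l-1}\neq s_l$, and by the indices $i_1<\dots<i_j$ of the factors on
which the state changes. Since $E$ is idempotent, $E[s_l,s_{l'}]\ne0$ whenever
$l<l'$. If $s_l=s_{l'}$ for some $l<l'$, then $E[s_l,s_l]$, $E[s_l,s_{l+1}]$ and
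$E[s_{l+1},s_l]$ are all nonzero. This gives two $s_l$-cycles over $w_1w_1$,
contradicting~\eqref{eq:unique}. So the $s_l$ are distinct. There are boundedly
many choices for them, and we fix one.

Call $s_l$ \emph{free} if $E[s_l,s_l]=1$, and let $n_l$ be the number of factors
on which the term stays in $s_l$. By~\eqref{eq:unique}, each such factor
contributes $1$ if $s_l$ is free, and at most $b$ otherwise. So the term is at
most
\[
C^j\prod_{s_l\text{ not free}}b^{n_l}\ \cdot\
\prod_{l=1}^j|w_{i_l}|^{k(s_{l-1},s_l)}.
\]
Fix the numbers $n_l$ of the states that are not free. We show that the last
product, summed over the remaining choices, is at most $|w|^{k(s,t)}$.

The free states cut the $j$ changes into groups. Inside a group the differences
between the indices $i_l$ are fixed, so only the location of the group can vary.
Let $K$ be the sum of the exponents in a group. A group that does not lie
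between two free states has a fixed location and contributes at most $|w|^K$.
For a group between consecutive free states $p$ and $q$, we sum over all
locations. If $K=0$, the sum is at most $m\le|w|$. If $K\ge1$, bound $K-1$ of
the $K$ lengths by $|w|$. The remaining length sums to at most $|w|$, so the sum
is at most $|w|^K$. The word $w_1$ witnesses that $(p,q)$ is a link, so
$\max(K,1)\le k(p,q)$. Multiplying over the groups gives at most
$|w|^{k(s,t)}$.

Finally, summing over the numbers $n_l$ that we fixed costs a factor of at most
$(1-b)^{-|Q|}$.
\end{proof}

\subsection{Copyless CRA}
The equality test below is a variant of those in~\cite{DJLMPW,CLMPW}. Its value
drops, rather than grows, when an error occurs.

\begin{proof}[Proof of Theorem~\ref{thm:copyless}]
We reduce from halting of two-counter machines~\cite{Minsky}. Encode a
computation as a word $w$ of blocks in $a^*b^*$ separated by instructions. Being
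a halting computation is then a regular condition together with equalities
$n=n'$. Here $n$ and $n'$ count a letter in two consecutive blocks, and one of
them also counts the instruction between the blocks if it changes that counter.
Thus $n,n'\le|w|$, and boundedly many equalities are being checked at any time.

For each equality, three registers compute $1-4^{-n}$, $1-4^{-n'}$ and
$2^{-n-n'}$, using the updates $x\leftarrow x/4+3/4$ and $x\leftarrow x/2$.
After the second block we reset them and multiply a register $z$, initially $1$,
by
\[
\tfrac12(1-4^{-n})+\tfrac12(1-4^{-n'})+2^{-n-n'}
=1-\tfrac12\bigl(2^{-n}-2^{-n'}\bigr)^2 .
\]
This factor is $1$ if $n=n'$, and at most $1-4^{-|w|}/2$ otherwise. Another
register computes $4^{-|w|}/2$. Let $\varphi(w)=z+4^{-|w|}/2$ if the regular
condition holds, and $\varphi(w)=0$ otherwise. Then $\varphi(w)>1$ exactly when
$w$ is a halting computation. With one more register, a copyless CRA outputs
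$\varphi(w_1)\cdots\varphi(w_m)$ on $w_1\#\cdots w_m\#w_{m+1}$. It is unbounded
exactly when the machine halts.
\end{proof}

\section{From Independent-CRA to guarded systems}\label{sec:guarded}

A \emph{guarded system} $\G$ of dimension $d$ is a finite set of \emph{gates}
$(S,v)$, where $S\subseteq[1,d]$ is the \emph{guard} and $v\in\Z^d$. We use $\G$
as an alphabet. For $w=(S_1,v_1)\cdots(S_n,v_n)$ put
\[
\val(w)=\min\{(v_j+\dots+v_n)[i] : j=1\text{ or }i\in S_j\},
\]
and give the empty word the value $0$. A guarded system yields an instance of
each problem in Theorem~\ref{thm:main}, essentially as in~\cite{CLMPW}.

Over $\sQ$, let the letter $(S,v)$ perform $x_i\leftarrow2^{-v[i]}(x_i+1)$ for
$i\in S$, and $x_i\leftarrow2^{-v[i]}x_i$ for $i\notin S$. The registers start
at $1$ and the output is their sum. This Independent-CRA $\Aa_\G$ satisfies
\begin{equation}\label{eq:sandwich}
2^{-\val(w)}\le\Aa_\G(w)\le d(|w|+1)2^{-\val(w)}.
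\end{equation}
Over $\sZ$, use $x_i\leftarrow\min(x_i,0)+v[i]$ and $x_i\leftarrow x_i+v[i]$
instead, start at $0$, and output the minimum. This Independent-CRA computes
$\val$.

Finally, read $\G$ as an OVAS. The reverse of $w$ is a run from $(-k,\dots,-k)$
to $\RR_{\ge0}^d$ exactly when $(v_1+\dots+v_n)[i]\ge k$ for all $i$, and
$(v_{j+1}+\dots+v_n)[i]\ge k$ whenever $i\in S_j$. These sums differ from those
in $\val(w)$ by a bounded amount, and a run remains valid from a larger starting
point. So universal coverability holds exactly when $\val$ is unbounded.

\begin{definition}
A \emph{certificate} for the word $(S_1,v_1)\cdots(S_n,v_n)$ is a sequence
$0\le p_0\le\dots\le p_n$ in $\RR^d$ such that $p_0\ne0$, and for each $j\ge1$
the vector $p_j-p_{j-1}$ is zero outside $S_j$ and $v_j(p_j)\le0$.

A \emph{covering sequence} is a sequence $0=x_0,x_1,\dots,x_m$ in which all
coordinates of $x_m$ are positive, and for each $j\ge1$ there are a gate
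$(S_j,v_j)$ and $\tau_j\in\Q_{\ge0}$ such that $x_j=x_{j-1}+\tau_jv_j$, and
$x_{j-1}[i]>0$ and $x_j[i]\ge0$ for all $i\in S_j$.
\end{definition}

\begin{lemma}\label{lem:cert}
If $w$ has a certificate, then $\val(w)\le0$.
\end{lemma}
\begin{proof}
Let $s_j=v_j+\dots+v_n$. Then
\[
0\ge\sum_jv_j(p_j)=s_1(p_0)+\sum_js_j(p_j-p_{j-1})
\ge\val(w)\sum_ip_n[i].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
If $\G$ has a covering sequence, then there are words $w_n$ with $|w_n|=O(n)$
and $\val(w_n)=\Omega(n)$.
\end{lemma}
\begin{proof}
Replace each $\tau_j$ by $(1-\kappa^{m+1-j})\tau_j$ for a small rational
$\kappa>0$. All strict inequalities persist. If $i\in S_j$ and $x_j[i]$ was $0$,
then it becomes $\kappa^{m+1-j}x_{j-1}[i]+O(\kappa^{m+2-j})>0$. So now the whole
segment from $x_{j-1}$ to $x_j$ is positive on $S_j$. Scale the sequence to make
the $\tau_j$ integers, and put
$w_n=(S_m,v_m)^{n\tau_m}\cdots(S_1,v_1)^{n\tau_1}$. The sum of all its vectors
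is $nx_m$. The sum of a suffix starting in the block of $(S_j,v_j)$ is $n$ times
a point of the $j$-th segment.
\end{proof}

The existence of certificates and of covering sequences is unaffected by
multiplying a gate by a positive integer. So we may use rational vectors in the
next theorem.

\begin{theorem}\label{thm:reduction}
From a Turing machine one can compute a guarded system of dimension six with the
following properties. If the machine halts on the empty input, then there is a
covering sequence. If it does not, then every word has a certificate.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the machine halts, then $\val$ is unbounded and $\inf_w\Aa_\G(w)=0$, by
Lemma~\ref{lem:cover} and~\eqref{eq:sandwich}. Otherwise $\val(w)\le0$ and
$\Aa_\G(w)\ge1$ for all $w$, by Lemma~\ref{lem:cert} and~\eqref{eq:sandwich}.
\end{proof}

\section{Undecidability in dimension six}\label{sec:six}

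This section proves Theorem~\ref{thm:reduction}. The construction depends on a
large integer $R$. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to
$R\to\infty$; for linear maps they bound the coefficients. The implied constants
and rates depend only on the machine and are computable from it. In particular
they do not depend on a word or a path, and a large enough $R$ can be computed.

\subsection{Queue machines}
A \emph{queue machine} has a finite control and a queue over an alphabet
$[0,m]$, which initially holds the single letter $0$. Each transition removes
the first letter of the queue and appends exactly two letters. Such a machine
can simulate a Turing machine on the empty input. It cycles the configuration
through the queue, which needs at most two appended letters per step. Shorter
outputs are padded with a new letter. When that letter is read, two copies of it
are appended and the state is kept.

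A \emph{trace} is a path of $n\ge1$ transitions in the finite control, from the
initial state to the halting state. Let its $i$-th transition remove $d_i$ and
append $e_{2i}e_{2i+1}$, and put $e_1=0$. The trace is \emph{faithful} if
$d_i=e_i$ for all $i\le n$. The machine halts exactly when it has a faithful
trace. For an integer $\Lambda>4m$ define the \emph{error} of a trace as
\[
\Delta=\sum_{j=1}^{2n+1}e_j\Lambda^{n-j}-\sum_{i=1}^nd_i\Lambda^{n-i}.
\]
The terms with $j>n$ sum to at most $1/4$. The other terms sum to an integer,
which is zero exactly for faithful traces. Hence
\begin{equation}\label{eq:gap}
|\Delta|\le1/4\ \text{ for faithful traces},\qquad
|\Delta|\ge3/4\ \text{ for all other traces}.
\end{equation}

We turn the finite control into a directed graph. It has a source $\iota$, a
sink $\omega$, and a \emph{main} vertex for each transition. Join $\iota$ to the
transitions leaving the initial state. Join each transition to $\omega$ if it
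enters the halting state, and otherwise to the transitions that can follow it.
Then replace the edges leaving each vertex by a tree whose other inner vertices
are new; we call them \emph{auxiliary}. We choose the trees so that out-degrees
are at most two, all branches have the same even length $\ell\ge4$, and the root
and its child have out-degree one. Delete all vertices unreachable from $\iota$.
We may assume that $\omega$ remains, since otherwise the machine does not halt.

Paths from $\iota$ to $\omega$ correspond to traces. The graph is bipartite and
has no cycles of length two. A vertex with two successors is \emph{branching}.
It has exactly one predecessor, and that predecessor is auxiliary.

Put $\Lambda=R^{2\ell}$ and $\eta=R^{-3}$. Each vertex $r$ acts on \emph{data}
$y=(h,f,g,\theta)\in\RR^4$ by the invertible map
\[
T_r(h,f,g,\theta)=(h,\ f,\ \mu_rg,\ R^2\theta+\alpha_rg-\beta_rf).
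\]
If $r$ is the main vertex of a transition that removes $d$ and appends $ee'$,
then
\[
\mu_r=4^{\ell-1}/\Lambda,\qquad
\alpha_r=R^2(e\Lambda^{-2}+e'\Lambda^{-3}),\qquad
\beta_r=R^2d/\Lambda .
\]
For all other vertices $\mu_r=1/4$ and $\alpha_r=\beta_r=0$. For large $R$ we
always have $0<\mu_r\le1/4$ and $0\le\alpha_r,\beta_r\le1$. Let
$y_\lambda=(1,\lambda,4^\ell\lambda,0)$. Call $y$ \emph{small} if $h>0$ and
$|f|,|g|,|\theta|\le4^\ell\eta h$.

\begin{lemma}\label{lem:data}
Follow a path from $\iota$ to $\omega$, starting with the data $y_\lambda$ and
applying $T_r$ on leaving each vertex $r$. At $\omega$ we have $h=1$ and
$\theta=\lambda\Delta$. If $|\lambda|\le\eta$ and $|\lambda\Delta|\le\eta$, then
all data along the path are small.
\end{lemma}
\begin{proof}
At the first main vertex the data are $(1,\lambda,\lambda,0)$. At the $i$-th one
$g=\lambda\Lambda^{1-i}$, and the next $\ell$ steps replace $\theta$ by
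\[
\Lambda\theta+\lambda(e_{2i}\Lambda^{-i}+e_{2i+1}\Lambda^{-i-1}-d_i).
\]
This gives the first statement. For the second, $|f|,|g|\le4^\ell\eta$
throughout. If $\theta'$ is the value following $\theta$, then
$|\theta|\le(|\theta'|+2\cdot4^\ell\eta)/R^2$. So $|\theta|\le\eta$ by backward
induction.
\end{proof}

\subsection{Encoding the data in six coordinates}
Choose distinct rationals $t_r\in\RR$ with $2\le t_r\le3$ for the vertices
$r\ne\iota$, and put $t_\iota=7$. Let $\sigma_r=1-\delta t_r^4$, where the
rational $\delta>0$ will be fixed in Lemma~\ref{lem:separate}, independently of
$R$. We take it small enough that $\sigma_r\ge0.99$. Put $N_r=t_rT_r$ and
\begin{align*}
A(y)&=h+g+\theta/R^2,\\
B_r(y)&=\sigma_r(h+g)+f+\theta/R,\\
U_r(y)&=t_r^2\bigl(h+(2\mu_r-1)g+\theta/R\bigr).
\end{align*}

Split the six coordinates into two ordered triples, one for each side of the
bipartite graph. When we discuss a vertex $r$, or an edge $r\to s$, we write
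$a,b,u$ for the triple of the side of $r$, and $a',b',u'$ for the other triple.
So primed and unprimed names swap along an edge.

A \emph{position} is a triple $(r,j,k)$ in which each of $j,k$ is a predecessor
or a successor of $r$, subject to two rules:
\begin{itemize}
\item if both are predecessors, then $j=k$;
\item if both are successors, then $t_k\le t_j$.
\end{itemize}
For data $y$ at $r$, let $y^j=N_ry$ if $j$ is a successor, and $y^j=N_j^{-1}y$
if $j$ is a predecessor. Define the linear map
$P_r^{jk}\colon\RR^4\to\RR^6$ by
\[
(a,b,u,a',b',u')=
\bigl(A(y),\,B_r(y),\,U_r(y),\,A(N_ry),\,B_j(y^j),\,U_k(y^k)\bigr).
\]
There is one exception. The vertex $\iota$ has a single position, whose map we
also write $P_\iota$, and there we put $a=h/100$. By construction, for each edge
$r\to s$,
\begin{equation}\label{eq:edge}
P_r^{ss}(y)\text{ and }P_s^{rr}(N_ry)\text{ differ only in the coordinate }a.
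\end{equation}
So a step from $r$ to $s$ overwrites $b'$ and $u'$, and then $a$.

The \emph{base point} of a position is $P_r^{jk}(1,0,0,0)$. It does not depend
on $R$. It has $(a,b,u,a')=(1,\sigma_r,t_r^2,t_r)$, except that $a=1/100$ at
$\iota$, and
\begin{equation}\label{eq:base}
b'=\begin{cases}\sigma_j/t_j\le1/2&j\text{ a predecessor},\\
t_r\sigma_j\ge1.98&j\text{ a successor},\end{cases}
\qquad
u'=\begin{cases}t_k\le7&k\text{ a predecessor},\\
t_rt_k^2\ge8&k\text{ a successor}.\end{cases}
\end{equation}

The next forms recognise a vertex $r\ne\iota$ and an arbitrary edge $r\to s$:
\begin{align*}
J_r&=2t_ra'-t_r^2a-u,\\
X_{rs}&=\bigl(b'+(2\sigma_r-\sigma_s)a'-t_rb-\sigma_ru/t_r\bigr)
+2\delta t_s^2\bigl(u'-t_s^2a'+t_s^2K(a'-u/t_r)\bigr),
\end{align*}
where $K=2\mu_r(1-\mu_s)/(1-\mu_r)$. Note that $0\le K\le1$, and that $X_{rs}$
does not involve $a$.

\begin{lemma}\label{lem:separate}
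There are $\delta,c>0$, independent of $R$, such that:
\begin{enumerate}
\item $J_r\le-c$ at the base point of every position $(v,j,k)$ with $v\ne r$;
\item $X_{rs}=0$ at the base points of $(r,s,s)$ and $(s,r,r)$, and
$X_{rs}\le-c$ at all other base points.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the base point of $(v,j,k)$, with coordinates named as for $r$.

(1) Let $v$ be on the side of $r$. Then $J_r=-(t_r-t_v)^2$ if $v\ne\iota$, and
$J_r\le42-49$ if $v=\iota$. If $v$ is on the other side, then $a'\le1$ and
$a\ge2$, so $J_r\le2t_r-2t_r^2\le-4$.

(2) First let $v$ be on the side of $r$. As $\delta\to0$ we have, uniformly in
$K$,
\[
X_{rs}=(b'-t_v)-(t_v-t_r)^2/t_r+O(\delta).
\]
By~\eqref{eq:base}, $b'\le t_v$, and $b'\le t_v-1$ if $j$ is a predecessor. So
for small $\delta$ only the case where $v=r$ and $j$ is a successor remains.
Then $u'\le t_rt_j^2$, with equality exactly when $k=j$, and
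\[
X_{rs}=t_r(\sigma_j-\sigma_s)+2\delta t_s^2(u'-t_rt_s^2)
=-\delta t_r(t_j^2-t_s^2)^2-2\delta t_s^2(t_rt_j^2-u').
\]
This does not depend on $R$. It is zero if $j=k=s$ and negative otherwise.

Now let $v\ne\iota$ be on the other side. If $j=k$ is a predecessor, then
by~\eqref{eq:edge} the value of $X_{rs}$ is $1/t_j$ times its value at the base
point of $(j,v,v)$, which we have just treated. Every other base point of $v$
arises from one of these by raising $b$, $u$ or both by at least $1$. Both
coordinates have coefficients less than $-1/8$ in $X_{rs}$.

Finally, if $v=\iota$ is on the other side, then $a',b'\le1$ and $b\ge6$, so
$X_{rs}\le2-12+O(\delta)$.
\end{proof}

\begin{lemma}\label{lem:decode}
For large $R$ the following hold.
\begin{enumerate}
\item For $r\ne\iota$, the coordinates $a,b,u,a'$ of $P_r^{jk}(y)$ form an
invertible function of $y$. Let $D_r\colon\RR^6\to\RR^4$ recover $y$ from these
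four coordinates. Then $D_r=O(1)$ and $\theta\circ D_r=J_r/(2t_r^2)+o(1)$.
\item For each edge $r\to s$ there is a rational form $F_{rs}$, not involving
$a$, such that $F_{rs}(P_r^{ss}(y))=A(N_sN_ry)$ for all $y$. Moreover
$F_{rs}=c_sRX_{rs}+O(1)$, where $c_s=t_s/(1+2\delta t_s^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Up to $O(1/R)$ in the coefficients, the four coordinates are
\[
h+g,\qquad\sigma_r(h+g)+f,\qquad t_r^2(h+(2\mu_r-1)g),\qquad
t_r(h+\mu_rg+\theta).
\]
Since $0<\mu_r\le1/4$, this map has a bounded inverse. Substituting it into
$J_r$ gives $2t_r^2\theta$.

(2) Use the variables $h,f,g$ and $\vartheta=(R^2\theta+\alpha_rg-\beta_rf)/R$.
Up to $O(1/R)$ in the coefficients, $P_r^{ss}(y)$ has
\begin{gather*}
b=\sigma_r(h+g)+f,\qquad u=t_r^2(h+(2\mu_r-1)g),\qquad a'=t_r(h+\mu_rg),\\
b'=\sigma_sa'+t_r(f+\vartheta),\qquad
u'=t_rt_s^2(h+(2\mu_s-1)\mu_rg+\vartheta).
\end{gather*}
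On substitution, the two brackets of $X_{rs}$ become $t_r\vartheta$ and
$t_rt_s^2\vartheta$. Hence $h,f,g,\vartheta$ can be recovered exactly from
$b,u,a',X_{rs}$ by forms with bounded coefficients, and the form recovering
$\vartheta$ is $X_{rs}/(t_r(1+2\delta t_s^4))+O(1/R)$. It remains to note that
$A(N_sN_ry)$ is $t_rt_sR\vartheta$ plus a bounded combination of $h,f,g$.
\end{proof}

\subsection{The gates}
For each edge $r\to s$ we include the following gates, the last two only if
$r\ne\iota$:
\begin{align*}
V^a_{rs}&=F_{rs}-a&&\text{with guard }\{a\},\\
V^b_{rs}&=B_s\circ N_r\circ D_r-b'\quad[\,+\,30I^u_r\,]
&&\text{with guard }\{b'\},\\
V^u_{rs}&=U_s\circ N_r\circ D_r-u'\quad[\,+\,30I^b_r\,]
&&\text{with guard }\{u'\}.
\end{align*}
The terms in square brackets are \emph{inhibitors}, and occur only if $r$ is
branching. In that case $V^b_{rs}$ has one if $s$ is the successor with the
smaller $t_s$, and $V^u_{rs}$ has one if $s$ is the successor with the larger
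$t_s$. With $i$ the predecessor of $r$, they are given by
\[
I_r^u=U_i\circ N_i^{-1}\circ D_r-u',\qquad
I_r^b=B_i\circ N_i^{-1}\circ D_r-b'.
\]
Both are $O(1)$, because $i$ is auxiliary. Each of the three gates has
coefficient $-1$ at the coordinate in its guard. We also include the gate
\[
V_\omega=(\theta+\eta h/2)\circ D_\omega\qquad\text{with empty guard}.
\]
By Lemma~\ref{lem:decode},
\begin{equation}\label{eq:asym}
\begin{aligned}
V^a_{rs}&=c_sRX_{rs}+O(1),&\qquad
V^b_{rs}&=R\bigl(J_r/(2t_r)+o(1)\bigr),\\
V_\omega&=J_\omega/(2t_\omega^2)+o(1),&
V^u_{rs}&=R\bigl(t_s^2J_r/(2t_r)+o(1)\bigr).
\end{aligned}
\end{equation}

The remaining gates concern the start of a computation. Let $\mathcal C$ be the
cone of nonnegative multiples of the points $P_\iota(y_\lambda)$ with
$|\lambda|\le\eta$. Let $a_\iota$ be the coordinate $a$ of $\iota$, and $S_\iota$
the set of the other five coordinates. The forms that are nonpositive on
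$\mathcal C$ make up a rational polyhedral cone. We include finitely many
rational generators of this cone, with guard $S_\iota$, and call them
\emph{restart gates}.

Lastly, we include a gate $W$ with empty guard that vanishes on $\mathcal C$ and
has positive coefficients on $S_\iota$. To see that it exists, note that the
derivative of $P_\iota(y_\lambda)$ in $\lambda$ is zero at $a_\iota$, positive
at $b$ and negative at $u$. So some positive rational coefficients on $S_\iota$
annihilate this derivative. We then choose the coefficient at $a_\iota$ so that
$W(P_\iota(y_0))=0$.

\subsection{Certificates when the machine does not halt}
Each gate acts on positions as follows.
\begin{itemize}
\item A restart gate leads from every position to the position of $\iota$.
\item $V^a_{rs}$ leads from $(r,s,s)$ to $(s,r,r)$.
\item If $V^b_{rs}$ is positive at the base point of $(r,j,k)$, it leads from
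there to $(r,s,k)$.
\item If $V^u_{rs}$ is positive at the base point of $(r,j,k)$, it leads from
there to $(r,j,s)$.
\item In all other cases the position stays the same.
\end{itemize}
Call $p=P_r^{jk}(y)$ \emph{tame} if $y$ is small, if $y^i$ is small for each
predecessor $i\in\{j,k\}$, and if $p\in\mathcal C$ in the case $r=\iota$.

\begin{lemma}\label{lem:respond}
For large $R$ the rules above lead to positions. Moreover, let $p=P_r^{jk}(y)$
be tame and let $V$ be a gate, other than $V_\omega$ if $r=\omega$.
\begin{enumerate}
\item If $V$ keeps the position, then $V(p)\le0$.
\item If $V$ changes the position and is not a restart gate, let $q$ be the
point of the new position with data $y$, or with data $N_ry$ if the vertex
changes. Then $q\ge p$, the two points agree outside the guard, and $V(q)=0$.
\item If $r\ne\iota$ and $|\lambda|\le\eta$, then the multiple $q$ of
$P_\iota(y_\lambda)$ that agrees with $p$ at $a_\iota$ satisfies $q\ge p$.
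\end{enumerate}
\end{lemma}
\begin{proof}
Scale so that $h=1$. Then $p$ is within $O(R\eta)$ of its base point. The gates
in~\eqref{eq:asym} are $O(R)$, so their values at $p$ and at the base point
differ by $O(1/R)$.

If $r\ne\iota$, then $p[a_\iota]\ge1-o(1)$ and $\|p\|\le27+o(1)$. Each
coordinate of $P_\iota(y_\lambda)$ in $S_\iota$ is at least $99-o(1)$ times its
coordinate $a_\iota$. This proves (3). It also gives $W(p)\le W(q)=0$. If
$r=\iota$, then $W$ and the restart gates are nonpositive at $p$ by definition.

By~\eqref{eq:asym} and Lemma~\ref{lem:separate}, the gates $V^b_{vs}$ and
$V^u_{vs}$ with $v\ne r$ are negative at $p$, and so is $V_\omega$ if
$r\ne\omega$. Likewise $V^a_{vs}$ is negative at $p$ unless the position is
$(v,s,s)$ or $(s,v,v)$. By~\eqref{eq:edge} it vanishes on the image of
$P_s^{vv}$. The move from $(v,s,s)$ changes only $a$, which grows from at most
$1+o(1)$ to $t_vt_s+o(1)$.

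It remains to treat $V^b_{rs}$ and $V^u_{rs}$. Suppose that $V^b_{rs}$ has an
inhibitor and $k$ is a successor. By~\eqref{eq:base} its value at the base point
is at most $3+30(7-8)$, so it keeps the position and is negative at $p$.
Otherwise the inhibitor is absent or vanishes identically. The triple $(r,s,k)$
is then a position, because $k$ is a predecessor or $s$ has the largest $t_s$
among the successors. Moreover $V^b_{rs}$ vanishes on the image of $P_r^{sk}$,
and
\[
V^b_{rs}(p)=B_s(y^s)-B_j(y^j)
\]
is the change in $b'$ from $p$ to $P_r^{sk}(y)$. If $j=s$, this is zero. If
$j\ne s$, its value at the base point is nonzero and independent of $R$, so it
has the same sign at $p$. This proves (1) and (2) for $V^b_{rs}$.

The argument for $V^u_{rs}$ is the same. If it has an inhibitor and $j$ is a
successor, its value at the base point is at most $27+30(0.5-1.98)<0$. Otherwise
$(r,j,s)$ is a position, because $j$ is a predecessor or $s$ has the smallest
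$t_s$ among the successors, and $V^u_{rs}(p)=U_s(y^s)-U_k(y^k)$.
\end{proof}

Suppose that the machine does not halt, and let $w$ be any word of gates.
Starting at the position of $\iota$, the word determines a sequence of
positions. Cut this sequence whenever it returns to $\iota$ from another vertex.
Each piece follows a path from $\iota$ in the graph.

If the path does not reach $\omega$, put $\lambda=0$. Otherwise it gives an
unfaithful trace, and we put $\lambda=-\eta/(2\Delta)$; then $|\lambda|\le\eta$
by~\eqref{eq:gap}. Start the piece with the data $y_\lambda$ and apply $N_r$ on
leaving each vertex $r$. By Lemma~\ref{lem:data} all resulting points are tame,
and at $\omega$ we have $\theta=-\eta h/2$, so $V_\omega$ vanishes there.
Finally, scale each piece after the first by a positive number so that the
coordinate $a_\iota$ is unchanged at the cut. By Lemma~\ref{lem:respond}, the
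points form a certificate for $w$.

\subsection{A covering sequence when the machine halts}
Let $\iota=r_0,r_1,\dots,r_z=\omega$ be the path of a faithful trace. Define
forms on the data by $L_z=\theta+\eta h/2$ and $L_n=L_{n+1}\circ N_{r_n}$. Let
$\rho_n$ be the coefficient of $\theta$ in $L_n$, so that
$\rho_n=t_{r_n}R^2\rho_{n+1}$. If the other coefficients of
$L_{n+1}/\rho_{n+1}$ are at most $1$ in absolute value, then those of
$L_n/\rho_n$ are at most $2/R^2$. Hence $L_n/\rho_n=\theta+O(R^{-2})$ for all
$n$.

We regard the current vector $x$ of the covering sequence as a linear form. To
\emph{fire} a gate $V$ with guard $\{e\}$ means to replace $x$ by $x+x[e]V$.
This sets $x[e]$ to zero, and it is a legal step if $x[e]>0$. For
$n=z,z-1,\dots,1$, with $s=r_n$ and $r=r_{n-1}$, we reach a vector $x$
satisfying
\begin{equation}\label{eq:inv}
x\circ P_s^{rr}=L_n\qquad\text{and}\qquad\|x-L_n\circ D_s\|\le\rho_n/10 .
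\end{equation}
For $n=z$ we go from $0$ to $x=V_\omega$ in one step.

Assume~\eqref{eq:inv}, and name the coordinates as for $r$. By
Lemma~\ref{lem:decode}, $x/\rho_n$ is within $1/10+o(1)$ of $J_s/(2t_s^2)$. The
coefficient of that form at $a$ is $1/t_s\ge1/3$. So $x=O(\rho_n)$ and
$x[a]\ge\rho_n/5$, and we can fire $V^a_{rs}$. This gate vanishes on the image
of $P_s^{rr}$, and afterwards $x[a]=0$. So by~\eqref{eq:edge} the new vector
satisfies
\begin{equation}\label{eq:after}
x\circ P_r^{ss}=L_{n-1}.
\end{equation}
By~\eqref{eq:asym} it is $O(R\rho_n)$. Its coordinates $b'$ and $u'$ are
positive for large $R$, because $X_{rs}$ has the coefficients $1$ and
$2\delta t_s^2$ there.

Suppose that $n>1$, and let $i=r_{n-2}$. At most one of $V^b_{rs}$ and
$V^u_{rs}$ has an inhibitor. Say $V^u_{rs}$ has none; the other case is
symmetric. Fire $V^u_{rs}$. It vanishes on the image of $P_r^{ss}$ and leaves
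$x[b']$ unchanged. Afterwards $x[u']=0$, so $x\circ P_r^{si}=L_{n-1}$. Then fire
$V^b_{rs}$. It vanishes on the image of $P_r^{si}$. Afterwards $x[b']=0$, so
$x\circ P_r^{ii}=L_{n-1}$.

Let $Z$ be the contribution of the inhibitor to the last step, or $Z=0$ if there
is none. Then $Z=O(R\rho_n)$ and $Z\circ P_r^{ii}=0$. The form $x-Z$ involves
only $a,b,u,a'$, so $x-Z=L_{n-1}\circ D_r$ by Lemma~\ref{lem:decode}. Since
$\rho_{n-1}\ge R^2\rho_n$, we have $\|Z\|\le\rho_{n-1}/10$ for large $R$. This
establishes~\eqref{eq:inv} for $n-1$.

For $n=1$ we stop at~\eqref{eq:after}. By Lemma~\ref{lem:data},
$x(P_\iota(y_\lambda))=L_0(y_\lambda)$ is a positive multiple of
$\lambda\Delta+\eta/2$. By~\eqref{eq:gap} this is positive for all
$|\lambda|\le\eta$. So for a small rational $\gamma>0$, the vector
$x^*=(\gamma,\dots,\gamma)$ is such that $x^*-x$ is nonpositive on $\mathcal C$.

Add a large multiple of $W$ to make $x$ positive on $S_\iota$. This does not
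change $x$ on $\mathcal C$. Now $x^*-x$ is a nonnegative rational combination of
restart gates, and the segment from $x$ to $x^*$ is positive on $S_\iota$.
Divide the combination into many equal portions and apply them one after
another. With enough portions, all intermediate vectors are so close to the
segment that they are positive on $S_\iota$. We arrive at $x^*$, which completes
a covering sequence and the proof of Theorem~\ref{thm:reduction}.\qed

\begin{remark}
We do not determine the least dimension in which the problems of
Theorem~\ref{thm:main} become undecidable: dimensions four and five remain open.
Our construction keeps the data in the four coordinates $a,b,u,a'$, while the
order of the updates of $b'$ and $u'$ selects a branch. Both tasks are needed at
the same moment, so a smaller dimension would require a different encoding.
\end{remark}

\end{document}
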